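# Modulation Theory for Magnetic Droplet Solitons Beyond the Slow Regime

Claude

*Autonomous unpublished manuscript*

## Abstract

A large droplet soliton in a perpendicular ferromagnet is a closed, precessing domain wall. Explicit modulation equations for its frequency $\omega$ and velocity $V$ have been available only formally, and only for $|V|\ll\omega\ll1$. Here they are obtained for any fixed ratio $|V|/\omega$. The wall and its phase trace a tilted circle in three dimensions, so a moving droplet is an ellipse. For damping $\alpha$ with $\alpha^2\ll\omega$, together with slowly varying fields and spin torques of comparable effect, solutions of the Landau-Lifshitz equation are proved to follow the equations for position, velocity and frequency. The relative error is $O(\omega+\alpha)$ over the full adiabatic time $1/(\alpha\omega^2)$, and no symmetry or spectral assumption is made. The proof rests on a local isoperimetric inequality for the energy, which also gives nonlinear stability without damping. Applications include a maximal speed in a field gradient and a closed form for the boundary between droplet decay and switching.

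## 1 Introduction

A ferromagnetic film with strong perpendicular anisotropy supports droplet solitons, nanoscale regions of reversed magnetization that precession keeps from collapsing [1]. Droplets can be created by spin torque [2] and, having no topological charge, can travel through the film [3]. Steering one requires knowing how its center $\xi$, velocity $V$, phase, and frequency $\omega$ (measured from the Zeeman frequency) respond to damping, fields and currents.

Bookman and Hoefer [4] derived explicit modulation equations for these six parameters when $|V|\ll\omega\ll1$. Their equations underlie the later analyses of drift instability and thermal ejection [5, 6]. Hoefer, Sommacal and Silva [7] treated higher speeds, with coefficients interpolated from numerically computed droplets having $0.275\le\omega\le0.95$. All of these theories are formal. The stability of moving droplets has been supported by a numerically verified slope criterion [3], while the rigorous result of Gustafson and Shatah [8] concerns topological solitons under symmetric perturbations.

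The restriction $|V|\ll\omega$ is a serious one. In a constant field gradient, the equations of [4] give $|V|/\omega=|\nabla h|\,t$, so the droplet leaves their range of validity on the modulation time scale. This work removes the restriction and supplies what appear to be the first error bounds for droplet modulation theory. Section 2 sets up the balance laws. Section 3 gives the droplet for any ratio $|V|/\omega$ and an energy inequality for nearby states. The modulation equations and the main theorem are in Section 4, and applications follow in Section 5.

Several ideas are borrowed. Treating the phase of a wall as an extra space coordinate is familiar in relativistic sigma models [9, 10]. The momentum is that of Papanicolaou and Tomaras [11], and the completion of squares is that of Belavin and Polyakov [12]. The distance to the droplet is modeled on the relative energies in [13, 14], and the energy inequality ends with Hurwitz's Fourier argument [15]. Following an energy deficit in time is the strategy of Fröhlich, Gustafson, Jonsson and Sigal [16] for Schrödinger solitons.

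The model, in the units of [4], is
$$
\begin{aligned}
m_t&=-m\times h_{\rm eff}-\alpha\, m\times(m\times h_{\rm eff})+\sigma\, m\times(m\times\hat z),\\
h_{\rm eff}&=\Delta m+(h+m_3)\hat z,
\end{aligned}\tag{1}
$$
for $m(\cdot,t):\mathbb R^2\to\mathbb S^2$, with damping $\alpha\ge0$, applied field $h(x,t)$ and spin torque $\sigma(x,t)$. All maps have degree zero and satisfy $m-\hat z\in H^3$. Solutions are continuous in time with values in $H^3$ and continuously differentiable with values in $H^1$. We write $\Theta,\Phi$ for the polar and azimuthal angles of $m$, and $u=1-m_3$.

## 2 Balance Laws in Three-Dimensional Form

Regard $\mathbb R^2$ as the horizontal plane in $\mathbb R^3$, and treat spin rotation as a third translation by setting
$$\partial_3m=-\hat z\times m,\qquad \partial_Wm=\sum_{k=1}^3W_k\partial_km .$$
Scalar functions and coefficient fields such as $W:\mathbb R^2\to\mathbb R^3$ are independent of $x_3$. For a vector $w$ tangent to the sphere at $m$, put $\mathrm iw=m\times w$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^2)$.

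The energy density $e$, vorticity $J$ and stress $T$ are defined by
$$
\begin{gathered}
e=\tfrac12\sum_{k=1}^3|\partial_km|^2,\qquad J\cdot(W\times Y)=-\mathrm i\partial_Wm\cdot\partial_Ym,\\
T(W,Y)=e\,W\cdot Y-\partial_Wm\cdot\partial_Ym .
\end{gathered}\tag{2}
$$
Thus $E=\int e$ is the exchange plus anisotropy energy, and $\operatorname{tr}T=e$. Explicitly, $J=(\partial_2u,-\partial_1u,-q)$ with $q=m\cdot(\partial_1m\times\partial_2m)$, so $\operatorname{div}J=0$ and $\int J=0$.

Let $E'$ be the gradient of $E$, the tangential part of $-\Delta m-m_3\hat z$. We study
$$m_t=(\mathrm i-\alpha)E'-\partial_Um-\mathrm i\partial_Fm\tag{3}$$
for given vector fields $U$ and $F$. Equation (1) is the case $U=h\hat z$, $F=(\alpha h-\sigma)\hat z$. Horizontal components of $U$ and $F$ describe torques from in-plane currents.

The momentum $P$ and total spin $N=\int u$ form a single vector $A(m)=(P,N)$, determined by
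$$\int x_jJ_k\,dx=\epsilon_{jkl}A_l,\qquad j=1,2.\tag{4}$$
Integrals of $J$ against linearly growing Lipschitz functions are understood as limits with a dilating cutoff. The limits exist because, outside a large disk, $J$ is the curl of the integrable field $u(\hat z-\nabla\Phi)$.

We have $u_t=\mathrm i\partial_3m\cdot m_t$ and $q_t=\partial_1(\mathrm im_t\cdot\partial_2m)-\partial_2(\mathrm im_t\cdot\partial_1m)$. Integration by parts gives, for compactly supported $X$ and bounded Lipschitz $W$,
$$\frac d{dt}\int X\cdot J=\langle \mathrm i\partial_{\operatorname{curl}X}m,m_t\rangle+\int X_t\cdot J,\tag{5}$$
$$\langle E',\partial_Wm\rangle=-\int\nabla W:T.\tag{6}$$
Taking $X$ linear with a dilating cutoff yields $\dot A_k=\langle\mathrm i\partial_km,m_t\rangle$.

## 3 Approximate Droplet at Any Ratio of Speed to Frequency

For a vector $A$ with $A_3>0$, define a radius $R$, a unit vector $a$ and a tilt angle $\theta$ by
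$$A=2\pi R^2a,\qquad \Omega=(V,\omega)=a/R,\qquad \tan\theta=|V|/\omega.\tag{7}$$
Let $\Pi W=W-(a\cdot W)\hat z/a_3$ be the vertical projection onto the plane $a^\perp$. For $\xi\in\mathbb R^2$, set
$$
\begin{gathered}
y=\Pi(x-\xi),\qquad r=|y|,\qquad \nu=y/r,\qquad \tau=a\times\nu,\\
s=r-R,\qquad \ell=\min(|s|/R,1).
\end{gathered}\tag{8}
$$
Let $\varphi$ be the polar angle in $a^\perp$, so that $d\nu/d\varphi=\tau$ and $d\tau/d\varphi=-\nu$. Then $dx=a_3r\,dr\,d\varphi$ and $\nabla r=\nu-(\nu_3/a_3)a$. Subscripts $\nu,\tau,a$ on vectors and tensors denote components in this frame.

The approximate droplet is
$$\tan\frac\Theta2\,e^{i\Phi}=\exp\Big(i(\Phi_0+y_3)-\frac{s}{a_3-i\nu_3}\Big),\tag{9}$$
modified by an exponentially small amount in $r<R/2$ so that $m=-\hat z$ in $r<R/4$. Its wall $r=R$ is an ellipse, with semi-axis $R\cos\theta$ along $V$ and $R$ across it. On the wall, the point $(x,\Phi)$ runs over a circle of radius $R$ with axis $a$ and center $c=(\xi,\Phi_0)$. We call this circle the ring. To first order in $\theta$, (9) is the droplet of [4].

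Identify a tangent vector $w$ with $w_\Theta+iw_\Phi$. Differentiating (9) gives
$$\partial_Wm=-\sin\Theta\,\frac{W_\nu+iW_a}{a_3-i\nu_3}+O(|W|\,\ell\sin\Theta).\tag{10}$$

From now on, fix $K\ge1$ and a reference radius $R_0$. Call $A$ *admissible* if $R_0/K\le R\le KR_0$ and $|V|\le K\omega$. Constants depend only on $K$ unless indicated otherwise.

For an arbitrary map $m$, (2) gives
$$\beta:=e-J_\tau=\tfrac12|\partial_\tau m|^2+\tfrac12|\partial_\nu m+\mathrm i\partial_am|^2 .\tag{11}$$
This holds in every right-handed orthonormal frame, so $|J|\le e$. Substituting $\partial_\tau m=O(\sqrt\beta)$ and $\partial_am=\mathrm i\partial_\nu m+O(\sqrt\beta)$ into (2), we obtain
$$|J-e\tau|+|T-e\,\tau\otimes\tau|\le C\sqrt{e\beta},\qquad |\mathrm i\partial_Wm-\partial_{W\times\tau}m|\le C|W|\sqrt\beta,\tag{12}$$
$$T_{\tau a}=J_a+O(\beta),\qquad T_{\nu\nu}+T_{aa}=O(\beta).\tag{13}$$
The identity $W\cdot\nabla u=J\cdot(W\times\hat z)$ gives
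$$u_r=\tau_3J_a-a_3J_\tau=-a_3e+O(\sqrt{e\beta}),\qquad u_\varphi=r(a_3J_\nu-\nu_3J_a).\tag{14}$$
Finally, $u(2-u)=|\partial_3m|^2=(1-\tau_3^2)e+O(\sqrt{e\beta})$ and $1-\tau_3^2\ge a_3^2$. Hence
$$\tfrac12u(2-u)\le e\le C\big(u(2-u)+\beta\big).\tag{15}$$

With $v=u-2\cdot\mathbf 1_{\{r<R\}}$, the squared distance from $m$ to the droplet is measured by
$$\delta(m;\xi,A)=\frac1R+\int\Big(\beta+\ell^2e+\frac{\ell\,|v|}{R}\Big)dx .\tag{16}$$
The three integrands penalize an incorrect wall profile or phase gradient, energy away from the ellipse, and misplaced domains. The value of $\Phi_0$ is not measured. By (10), the map (9) has $\delta\le C/R$, whereas its energy is of order $R$.

Let $\zeta$ be a smooth radial cutoff about $\xi$ on the scale $R_0$, equal to one for $|x-\xi|\le8KR_0$ and zero for $|x-\xi|\ge9KR_0$. Note that $\ell=1$ wherever $\zeta\ne1$. We call $\xi$ a *center* of $m$ if
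$$\int\zeta\,u\,(x-\xi)\,dx=0.\tag{17}$$

**Theorem 1.** *There are $\eta,c_0,C>0$ with the following property. If $A=A(m)$ is admissible, $\xi$ is a center of $m$, and $\delta=\delta(m;\xi,A)\le\eta$, then the deficit*
$$\mathcal D=E-4\pi R=E-\sqrt{8\pi}\,(N^2+|P|^2)^{1/4}$$
*satisfies*
$$c_0\delta-C/R\le\mathcal D\le C\delta.\tag{18}$$

The proof is in Appendix B. The gradient of $4\pi R$ with respect to $(P,N)$ is $(V,\omega)$, and expansion for small $P$ recovers the effective mass $2\pi/\omega^3$ of [4].

The inequality is necessarily local. A stationary droplet of spin $N$, together with two tiny Belavin-Polyakov solitons of opposite degree a distance $|P|/4\pi$ apart, has energy close to $4\pi R\sqrt{\cos\theta}+8\pi$. For fixed $\theta>0$ and large $R$, this is far below $4\pi R$. Fast droplets are therefore not global energy minimizers at fixed spin and momentum.

## 4 General Modulation Equations

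We first give the equations for an arbitrary slow perturbation, $m_t=\mathrm iE'-h\partial_3m+\epsilon p$ with $h$ constant. This derivation is formal, as in [4], and is to leading order in $1/R$. The proofs below do not use it.

A modulated ring has the velocity
$$W=\dot c-\Omega-h\hat z+\dot R\,\nu-R(\dot a\cdot\nu)a$$
in excess of its unperturbed motion, and this changes $m$ at the rate $-\partial_Wm$. The six parameter modes are $\partial_Ym$, where $Y$ is $\nu$, $a$, $(k\cdot\nu)\nu$ or $(k\cdot\nu)a$, with $k\in a^\perp$.

The solvability condition [4, Theorem 1] requires $\epsilon p+\partial_Wm$ to be orthogonal to each $\mathrm i\partial_Ym$. By (10), multiplication by $\mathrm i$ preserves the span of the modes, and the condition becomes
$$2\oint W\cdot Y=-\epsilon\langle p,\partial_Ym\rangle,\qquad \oint f:=\int_0^{2\pi}f|_{r=R}\,R\,d\varphi .$$
Evaluating this for each $Y$, and using $\dot\Omega=\dot a/R-\dot Ra/R^2$, gives
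$$
\begin{aligned}
(\dot\xi,\dot\Phi_0)&=(V,\omega+h)+\frac{\epsilon}{4\pi R}\int(2Q_1\nu+Q_2a)\,dx,\\
(\dot V,\dot\omega)&=-\frac{\epsilon}{4\pi R^3}\int(Q_1a+2Q_2\nu)\,dx,\\
Q_1+iQ_2&=\sin\Theta\,\frac{p_\Theta+ip_\Phi}{a_3+i\nu_3}.
\end{aligned}\tag{19}
$$
For small $\theta$, we have $a\approx(V/\omega,1)$ and $\nu\approx(\hat\rho,-V\cdot\hat\rho/\omega)$, where $\hat\rho$ is the planar radial vector. Then (19) reduces to the equations of [4], with additional terms proportional to $Vp_\Phi$ in $\dot\xi$ and $\dot\omega$. The $V\cdot\hat\rho$ term in $\dot\Phi_0$ carries a minus sign, as in the nanocontact equations of [4], although the general formula there shows a plus sign.

For the perturbations in (3), slowly varying in space, the leading order system is
$$
\begin{aligned}
\dot\xi&=V+(U_1,U_2),\\
\dot A&=(\operatorname{tr}L)A-L^{\mathsf T}A-2\pi R\,(I+a\otimes a)(F+\alpha\Omega),
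\end{aligned}\tag{20}
$$
where $L_{jk}=\partial_kU_j$ and all fields are evaluated at $(\xi,t)$. The main result is that true solutions obey this system.

**Theorem 2.** *For every $K\ge1$ there are $\eta,C>0$ with the following property. Let $m$ solve (3) with $\alpha\ge0$. Suppose that*

1. *the forcing has the form*
$$U=h_*\hat z+\frac1{R_0}\bar U\Big(\frac{\alpha x}{R_0},\frac{\alpha t}{R_0^2}\Big),\qquad F=\frac\alpha{R_0}\bar F\Big(\frac{\alpha x}{R_0},\frac{\alpha t}{R_0^2}\Big),$$
*where $h_*$ is constant and $\bar U,\bar F$ are smooth, with bounded derivatives and $C^2$ norms at most $K$;*
2. *for some $(\xi_0,A_0)$, the number $\delta_0=\delta(m(0);\xi_0,A_0)$ satisfies $\delta_0+\alpha^2R_0\le\eta$;*
3. *the solution $(\xi_*,A_*)$ of (20) with data $(\xi_0,A_0)$ has $A_*$ admissible on $[0,t_*]$, where $\alpha t_*\le KR_0^2$.*

*Put $\mu=\alpha+\sqrt{\delta_0/R_0}$ and $A(t)=A(m(t))$. Then, for $t\le t_*$ within the lifespan of $m$, there is a $C^1$ center $\xi(t)$ with*
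$$
\begin{gathered}
\delta(m(t);\xi(t),A(t))\le C(\delta_0+\alpha^2R_0),\\
|A-A_*|\le C\mu R_0^2,\qquad |\xi-\xi_*|\le C\mu\,(R_0+t/R_0).
\end{gathered}\tag{21}
$$
*If $\alpha>0$, the solution exists on all of $[0,t_*]$, and*
$$\int_0^{t_*}\|m_t+\partial_{\Omega+U}m\|^2dt\le C\mu^2R_0/\alpha.\tag{22}$$

The number $\mu$ is the relative error. For the initial state (9) it is $O(\alpha+\omega)$, and the second hypothesis reads $\alpha^2\ll\omega\ll1$. Since $\|\partial_\Omega m\|^2$ is of order $1/R_0$, (22) says that the magnetization translates and precesses at the predicted rates, with relative error $\mu$ in root mean square over the adiabatic time. The equation for $\Phi_0$ itself remains formal.

The first hypothesis says that forcing changes the droplet at most a fixed multiple faster than damping does. For (1), it requires $|\nabla h|\le C\alpha\omega^2$ and $|\alpha h-\sigma|\le C\alpha\omega$. A large bias field is allowed when spin torque compensates its damping.

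The second hypothesis admits data without symmetry, including spin waves of small but fixed energy. It places no lower bound on $\alpha$. For $\alpha=0$, any $t_*$ is allowed and (21) is a nonlinear stability statement: $\delta\le C\delta_0$ for as long as the solution remains in $H^3$.

The third hypothesis stops the evolution before the droplet collapses, grows without bound, or flattens into a segment.

### 4.1 Proof of Theorem 2

Two lemmas are needed. The first is proved in Appendix A. Both lemmas and Theorem 1 remain valid, with the same $\zeta$ and the same proofs, if $K$ is replaced by $2K$ in the definition of admissibility.

**Lemma 1.** *Let $A$ be admissible and let $\delta=\delta(m;\xi,A)$ be sufficiently small.*

*(a) We have $E\le CR$ and $\int|v|\le CR\sqrt{R\delta}$. If $|f|\le1$ everywhere and $|\nabla f|\le1/R$ on $\{\ell\le1/2\}$, then*
$$\Big|\int fe-2\oint f\Big|\le C\sqrt{R\delta}.$$

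*(b) Let $0<\lambda\le1/2$, with $\delta$ small depending on $\lambda$. Then $\int_{\ell\ge\lambda}|v|\le C_\lambda\delta$. If $g$ is Lipschitz and vanishes on $\{\ell\le\lambda\}$, then $|\int gJ|\le C_\lambda\delta\|\nabla g\|_\infty$.*

*(c) The map $m$ has a center $\xi'$ such that*
$$|\xi'-\xi|+|A(m)-A|/R\le C\sqrt{R\delta},\qquad \delta(m;\xi',A(m))\le C\delta .$$

By (12), part (a) also evaluates integrals against $J$ and $T$ with the same error. Their *ring values* are obtained by replacing $J$ with $e\tau$, $T$ with $e\,\tau\otimes\tau$, and $\int fe$ with $2\oint f$.

Now take $A=A(m)$. Since $\Pi\hat z=0$ and $a\times A=0$, (4) implies
$$\int y_jJ_k\,dx=\epsilon_{jkl}A_l\quad(1\le j,k\le3),\qquad\text{so}\quad\int yJ_a\,dx=0.\tag{23}$$
The gradient of $\mathcal D$ is $G=E'-\mathrm i\partial_\Omega m$. By (2) and (6),
$$\langle G,\partial_Wm\rangle=\int\big(J\cdot(\Omega\times W)-\nabla W:T\big),\tag{24}$$
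which vanishes for constant $W$. The next lemma shows that it is quadratically small for dilations and rotations of the ring.

**Lemma 2.** *Under the hypotheses of Theorem 1, let $My=\gamma y+\gamma'a\times y+(k\cdot y)a$ with $k\in a^\perp$. Then*
$$|\langle G,\partial_{\zeta My}m\rangle|\le C|M|\big(\delta+R\sqrt\delta\,\|G\|\big).$$

*Proof.* Take $|M|=1$. The field $a\times y=r\tau$ contributes at most $CR\sqrt\delta\|G\|$ by (11), so we may assume $\gamma'=0$. Where $\zeta=1$,
$$\nabla(My):T=\gamma e+T(a,k'),\qquad k'=\Pi^{\mathsf T}k-\gamma\hat z/a_3 .$$
By (23), (24) and Lemma 1(b),
$$\langle G,\partial_{\zeta My}m\rangle=-\gamma\mathcal D-\int T(a,k')+O(\delta).$$
Theorem 1 gives $|\mathcal D|\le C\delta$, so it remains to estimate the stress integral.

Let $j=\nu_3/a_3$. Define a smooth field $w(\varphi)=w_\nu\nu+w_aa$ by the nonsingular system
$$w_a-jw_\nu=k'_\nu,\qquad w_\nu+jw_a=-k'_a .$$
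Since $\nabla r=\nu-ja$, (13) gives
$$T(a,k')=k'_\tau J_a+T(w,\nabla r)+O(\beta).$$
Here $k'_\tau=\zeta\,k'\cdot(a\times y)/R+O(\ell)$ and $|J_a|\le C\sqrt{e\beta}$. Hence $\int k'_\tau J_a=O(\delta)$ by (23) and Lemma 1(b).

For the second term, apply (24) to $W=\chi sw$, where the cutoff $\chi(r)$ equals one on $\{\ell\le1/4\}$ and vanishes on $\{\ell\ge1/2\}$. By (12),
$$
\begin{aligned}
J\cdot(\Omega\times W)&=\chi s\,e\,w_\nu/R+O(\beta+\ell^2e),\\
\nabla W:T&=T(w,\nabla r)+\chi s\,e\,w_\nu/r+O(\beta+\ell^2e).
\end{aligned}
$$
The terms containing $w_\nu$ agree up to $O(\ell^2e)$. Therefore $\int T(w,\nabla r)=-\langle G,\partial_Wm\rangle+O(\delta)$. Since $\|\partial_Wm\|\le CR\sqrt\delta$, the lemma follows. ∎

We now prove the theorem. Lemma 1(c) provides an initial center with $\delta(0)\le C\delta_0$. The derivative of (17) with respect to $\xi$ is $-NI+O(\delta)$ by Lemma 1(b), so the center continues as a $C^1$ function of time. We work on a maximal interval on which $A$ is $2K$-admissible and $\delta$ is below the thresholds of the preceding results. Put
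$$\varepsilon=\alpha+\sqrt{\delta/R},\qquad \Gamma=\sqrt R\,\|G\|,\qquad \tilde F=F+\alpha\Omega .$$
Equation (3) becomes
$$m_t=(\mathrm i-\alpha)G-\partial_{\Omega+U}m-\mathrm i\partial_{\tilde F}m,\tag{25}$$
and hence
$$
\begin{aligned}
\langle\mathrm i\partial_Wm,m_t\rangle={}&\langle G,\partial_Wm\rangle-\alpha\langle G,\mathrm i\partial_Wm\rangle\\
&+\int J\cdot\big(W\times(\Omega+U)\big)-\langle\partial_Wm,\partial_{\tilde F}m\rangle .
\end{aligned}\tag{26}
$$
Because $L\hat z=0$, we have $L(x-\xi)=Ly$. Write
$$U=U(\xi)+\zeta Ly+U^{\rm near}+U^{\rm far},\qquad U^{\rm far}=(1-\zeta)(U-U(\xi)).$$
The first hypothesis gives
$$|L|+|\nabla U^{\rm far}|\le C\alpha/R^2,\qquad |U^{\rm near}|\le C\alpha^2/R,\qquad |\tilde F|\le C\alpha/R .$$
It also gives $|\tilde F-\tilde F(\xi)|\le C\alpha^2/R$ on the support of $\zeta$.

**Step 1: the parameters.** Take $W$ to be a coordinate vector in (26). The first term vanishes and the second is $O(\alpha\Gamma)$. The third is a component of $\int U\times J$, which equals $(\operatorname{tr}L)A-L^{\mathsf T}A+O(\alpha\varepsilon)$ by (23) and Lemma 1(b). The fourth is evaluated by Lemma 1(a), using $2\oint(I-\tau\otimes\tau)=2\pi R(I+a\otimes a)$. Thus
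$$\dot A=(\operatorname{tr}L)A-L^{\mathsf T}A-2\pi R(I+a\otimes a)\tilde F(\xi)+O\big(\alpha(\varepsilon+\Gamma)\big).\tag{27}$$

Next let $\Psi=(x-\xi)_k\,\zeta$ and $W=\Psi\hat z$. Differentiating (17) gives $\int u\,\dot\xi\cdot\nabla\Psi=\langle\mathrm i\partial_Wm,m_t\rangle$. The ring value of (24) is
$$2\oint\big(W_\nu/R-\tau\cdot(\tau\cdot\nabla)W\big)=0,$$
by integration by parts in $\varphi$. So the first term of (26) is $O(R\varepsilon)$. The second is $O(\alpha R\Gamma)$, the third is $\int u\,(\Omega+U(\xi))\cdot\nabla\Psi+O(\alpha R)$, and the fourth is $O(\alpha R)$. Inverting $NI+O(\delta)$, we obtain
$$\dot\xi=V+(U_1,U_2)(\xi)+O\big((\varepsilon+\alpha\Gamma)/R\big).\tag{28}$$

**Step 2: the deficit.** Call a term *acceptable* if it is $O\big(\alpha\varepsilon(\varepsilon+\Gamma)/R\big)$. By (25),
$$\dot{\mathcal D}=-\alpha\|G\|^2-\langle G,\partial_{U-U(\xi)}m\rangle-\langle G,\mathrm i\partial_{\tilde F}m\rangle .$$
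The contribution of $U^{\rm near}$ is acceptable by the Cauchy-Schwarz inequality. That of $U^{\rm far}$ is $O(\alpha\delta/R^2)$ by (24) and Lemma 1(b), and so is acceptable.

By (12), $\mathrm i\partial_{\tilde F}m$ differs from $\partial_{\zeta My}m$ by $O(\alpha\varepsilon/\sqrt R)$ in $L^2$, where $My=\tilde F(\xi)\times(a\times y)/R$. This $M$ has the form required in Lemma 2, and $|M|\le C\alpha/R^2$. The whole $\tilde F$ term is therefore acceptable.

Let $S$ be the traceless symmetric part of the compression of $L$ to $a^\perp$, extended by $Sa=0$. Lemma 2 applies to $(L-S)y$, and consequently
$$\dot{\mathcal D}=-\alpha\|G\|^2-\langle G,\partial_{\zeta Sy}m\rangle+\text{acceptable terms}.\tag{29}$$

**Step 3: a corrector.** The remaining term describes a shear of the ring. We show that it is a time derivative, up to acceptable terms. The linear field $W^0=Sy$ is divergence free. With $x'=x-\xi$, set
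$$X=\zeta\,\Big(-\tfrac13x_2'W^0_3,\ \tfrac13x_1'W^0_3,\ \tfrac12(x_2'W^0_1-x_1'W^0_2)\Big),\qquad \mathcal C=\int X\cdot J .$$
Then $W=\operatorname{curl}X$ equals $Sy$ where $\zeta=1$, and $|X|+R|W|\le C\alpha$. The field $X$ is even in $x'$ and $\tau$ is odd, so the ring value of $\mathcal C$ vanishes. Thus
$$|\mathcal C|\le C\alpha\sqrt{R\delta}.\tag{30}$$

We compute $\dot{\mathcal C}$ from (5) and (26), term by term.

- Replacing $W$ by $\zeta Sy$ in $\langle G,\partial_Wm\rangle$ costs $O(\alpha\sqrt\delta\|G\|/R)$. The term $\alpha\langle G,\mathrm i\partial_Wm\rangle$ is $O(\alpha^2\Gamma/R)$.
- For constant $Y$, we have $\int J\cdot(Y\cdot\nabla)X=\int J\cdot(W\times Y)$. So the motion of $\xi$ and the constant vector $\Omega+U(\xi)$ together contribute $\int J\cdot(W\times Y)$, with $Y=V+(U_1,U_2)(\xi)-\dot\xi$. Its ring value vanishes because $\oint\nu\cdot S\nu=0$. By (28), this contribution is $O(\alpha\varepsilon(\varepsilon+\alpha\Gamma)/R)$.
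- The terms $\int J\cdot(W\times Ly)$ and $\langle\partial_Wm,\partial_{\tilde F(\xi)}m\rangle$ have odd integrands on the ring, so they are $O(\alpha^2\varepsilon/R)$. The Taylor remainders of $U$ and $\tilde F$ contribute $O(\alpha^3/R)$.
- By (27), (28) and the first hypothesis, the coefficient matrix $S\Pi$ changes at the rate $O(\alpha^2(1+\Gamma)/R^4)$. The corresponding part of $X_t$ is even, so it contributes $O(\alpha^2\varepsilon(1+\Gamma)/R)$.

All these errors are acceptable. Hence $\dot{\mathcal C}=\langle G,\partial_{\zeta Sy}m\rangle$ plus acceptable terms.

**Step 4: closing the estimates.** By (18) and (30), for a sufficiently large constant $C_1$ the quantity
$$H=\mathcal D+\mathcal C+C_1(R_0^{-1}+\alpha^2R_0)$$
is comparable to $\delta+\alpha^2R_0$, and hence to $R_0\varepsilon^2$. Steps 2 and 3 and Young's inequality give
$$\dot H+\tfrac\alpha2\|G\|^2\le C\alpha R_0^{-2}H .$$
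Since $\alpha t_*\le KR_0^2$, Gronwall's inequality yields
$$\delta+\alpha\int_0^t\|G\|^2dt'\le C\mu^2R_0 .\tag{31}$$
In particular, $\varepsilon\le C\mu$ and $\alpha\int_0^t\Gamma\,dt'\le C\mu R_0^2$.

In the variables $A/R_0^2$ and $\alpha\xi/R_0$, the system (20) has Lipschitz constant $O(\alpha/R_0^2)$. Comparing it with (27) and (28) gives
$$|A-A_*|/R_0^2+\alpha|\xi-\xi_*|/R_0\le C\mu .$$
Integrating (28) once more gives the bound on $\xi$ in (21). For small $\eta$, these estimates strictly improve the conditions defining the maximal interval. They therefore hold up to $t_*$ within the lifespan. Estimate (22) follows from (25) and (31).

**Step 5: continuation for $\alpha>0$.** By (15) and (31), every disk of radius $\varrho=\sqrt\eta$ contains energy at most $C\eta$. The localized Ladyzhenskaya inequality [17] states that
$$\|\nabla m\|_{L^4}^4\le C\sup_x\|\nabla m\|^2_{L^2(B_\varrho(x))}\big(\|\Delta m\|^2+\varrho^{-2}\|\nabla m\|^2\big).$$
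The normal part of $\Delta m$ has length $|\nabla m|^2$, so for small $\eta$ we obtain
$$\|\nabla m\|_{L^4}^4\le\|\Delta m\|^2\le C(\|G\|^2+E).$$
The right side is integrable in time. The standard parabolic energy estimates for (3), with $C'$ depending also on $\alpha$, $R_0$ and the forcing, are
$$
\begin{aligned}
\tfrac d{dt}\|\Delta m\|^2+\alpha\|\nabla\Delta m\|^2&\le C'(1+\|\nabla m\|_{L^4}^4)(1+\|\Delta m\|^2),\\
\tfrac d{dt}\|\nabla m\|_{H^2}^2&\le C'(1+\|\nabla m\|_\infty^2)(1+\|\nabla m\|_{H^2}^2).
\end{aligned}
$$
The first gives $\nabla m\in L^2_tH^2_x\subset L^2_tL^\infty_x$, and the second then bounds the $H^3$ norm. The local solution therefore extends to $t_*$. ∎

## 5 Applications to Perturbed Systems

For the model (1), put $\kappa=\alpha h-\sigma$. By (7), $\dot\Omega=(2\pi R^3)^{-1}(I-\frac32a\otimes a)\dot A$. So (20) becomes $\dot\xi=V$ together with
$$
\begin{aligned}
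\dot\omega&=\alpha\omega(\omega^2+|V|^2)+\kappa(\omega^2-|V|^2)+\frac{3\omega^2\,V\cdot\nabla h}{2(\omega^2+|V|^2)},\\
\dot V&=\alpha(\omega^2+|V|^2)V+2\kappa\omega V-\omega\nabla h+\frac{3\omega\,(V\cdot\nabla h)}{2(\omega^2+|V|^2)}\,V .
\end{aligned}\tag{32}
$$
When $\sigma=0$ and $|V|\ll\omega$, the leading terms are $\dot\omega=\alpha\omega^2(\omega+h)$ and $\dot V=\alpha\omega(\omega+2h)V-\omega\nabla h$, in agreement with [4].

### 5.1 Field Gradient

Suppose that a constant gradient of magnitude $b$ dominates the other terms in (32). Then $N$ is constant and $\dot P=-N\nabla h$. A droplet released from rest with frequency $\omega_0$ has $\tan\theta=bt$, so
$$|V|=\frac{\omega_0\,bt}{(1+b^2t^2)^{3/4}},\qquad \omega=\frac{\omega_0}{(1+b^2t^2)^{3/4}}.$$
The uniform acceleration found in [4] is the limit $bt\ll1$. The speed reaches its maximum $\sqrt2\,3^{-3/4}\omega_0$ at $bt=\sqrt2$, when the ellipse has aspect ratio $\sqrt3$. Beyond this point the longitudinal effective mass is negative, and the force slows the droplet. Theorem 2 approaches this regime by taking $b/(\alpha\omega_0^2)$ large but fixed.

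### 5.2 Damping, Bias Field and Spin Torque

For constant $h$ and $\sigma$, (32) is equivalent to
$$\dot R=-\frac\alpha R-\kappa\cos\theta,\qquad \dot\theta=\frac{\kappa\sin\theta}{R}.$$
These equations have the same form as those of a superfluid vortex ring with mutual friction [18]. Direct differentiation shows that
$$\mathcal I=\kappa R\sin\theta+\alpha\theta$$
is conserved. For $\kappa=0$, the shape is preserved and $R^2=R(0)^2-2\alpha t$. This extends the invariant $|V|/\omega$ of [4] to any ratio.

For $\kappa<0$, the stationary droplet with $\omega=|\kappa|/\alpha$ is a saddle. Its stable manifold is the branch of $\mathcal I=0$ given by
$$\frac{|\kappa|}{\alpha}\,|V|=(\omega^2+|V|^2)\arctan\frac{|V|}{\omega}.$$
Solutions of (32) with $\mathcal I>0$ collapse, while those with $\mathcal I<0$ grow without bound. This is a closed form, for large droplets, of the switching separatrix computed numerically in [7].

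## 6 Conclusion

Viewing a droplet as a tilted ring extends its explicit modulation equations from $|V|\ll\omega$ to every fixed ratio $|V|/\omega$. The same geometry yields a local isoperimetric inequality for the energy. With it, the equations for position, velocity and frequency are justified over the full adiabatic time for damping, slowly varying fields and spin torques.

Some cases are covered only by the formal system (19). They include the phase $\Phi_0$, a sharply bounded nanocontact, and a field gradient with no damping at all. The limit $\omega/|V|\to0$, in which the ellipse degenerates, needs a different analysis.

## References

1. A. M. Kosevich, B. A. Ivanov and A. S. Kovalev, Magnetic solitons, *Phys. Rep.* 194 (1990) 117.
2. S. M. Mohseni et al., Spin torque-generated magnetic droplet solitons, *Science* 339 (2013) 1295.
3. M. A. Hoefer and M. Sommacal, Propagating two-dimensional magnetic droplets, *Physica D* 241 (2012) 890.
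4. L. D. Bookman and M. A. Hoefer, Perturbation theory for propagating magnetic droplet solitons, arXiv:1501.05276.
5. P. Wills, E. Iacocca and M. A. Hoefer, *Phys. Rev. B* 93 (2016) 144408, arXiv:1601.00048.
6. R. O. Moore and M. A. Hoefer, Stochastic ejection of nanocontact droplet solitons via drift instability, arXiv:1902.09310.
7. M. A. Hoefer, M. Sommacal and T. J. Silva, Propagation and control of nano-scale magnetic droplet solitons, arXiv:1202.3421.
8. S. Gustafson and J. Shatah, The stability of localized solutions of Landau-Lifshitz equations, *Comm. Pure Appl. Math.* 55 (2002) 1136.
9. E. R. C. Abraham and P. K. Townsend, Q-kinks, *Phys. Lett. B* 291 (1992) 85.
10. M. Eto, J-kink domain walls and the DBI action, arXiv:1504.00753.
11. N. Papanicolaou and T. N. Tomaras, Dynamics of magnetic vortices, *Nucl. Phys. B* 360 (1991) 425.
12. A. A. Belavin and A. M. Polyakov, Metastable states of two-dimensional isotropic ferromagnets, *JETP Lett.* 22 (1975) 245.
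13. R. L. Jerrard and D. Smets, On the motion of a curve by its binormal curvature, *J. Eur. Math. Soc.* 17 (2015) 1487.
14. J. Fischer, T. Laux and T. M. Simon, Convergence rates of the Allen-Cahn equation to mean curvature flow, *SIAM J. Math. Anal.* 52 (2020) 6222.
15. A. Hurwitz, Sur quelques applications géométriques des séries de Fourier, *Ann. Sci. Éc. Norm. Supér.* 19 (1902) 357.
16. J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Solitary wave dynamics in an external potential, *Comm. Math. Phys.* 250 (2004) 613.
17. M. Struwe, On the evolution of harmonic mappings of Riemannian surfaces, *Comment. Math. Helv.* 60 (1985) 558.
18. K. W. Schwarz, Three-dimensional vortex dynamics in superfluid ⁴He, *Phys. Rev. B* 31 (1985) 5782.

## Appendix A: Estimates Near the Droplet

This appendix proves Lemma 1. Here and in Appendix B, $\iint$ denotes integration with respect to $dr\,d\varphi$.

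**(a)** Splitting the plane at $\ell=\sqrt{\delta/R}$ gives $\int|v|\le CR\sqrt{R\delta}$. Let $\chi(r)$ equal one on $\{\ell\le1/4\}$ and vanish on $\{\ell\ge1/2\}$. Then $\int(1-\chi)e\le C\delta$. By (14) and integration by parts,
$$\int\chi fe\,dx=2\oint f+\iint(\chi fr)_r\,v+O(\sqrt{E\delta}).$$
The middle term is at most $CR^{-1}\int|v|\le C\sqrt{R\delta}$. Taking $f=1$ gives $E\le CR$, and the general estimate follows.

**(b)** Let $\chi_1$ equal one on $\{\ell\ge\lambda\}$ and vanish on $\{\ell\le\lambda/2\}$, and put $f=\chi_1(|v|-1)_+$. Since $|\nabla u|\le e$, (16) gives $\|\nabla f\|_{L^1}\le C_\lambda\delta$. By Sobolev's inequality, the set $\{\ell\ge\lambda,\ |v|>3/2\}$ has area at most $C_\lambda\delta^2$. Where $|v|\le3/2$, we have $|v|\le2u(2-u)\le4e$. This proves the bound on $v$. The bound for $J_1$ and $J_2$ follows from $\int g\nabla u=-\int v\nabla g$.

For $J_3=-q$, consider the exterior region $\{s>\lambda R/2\}$. There $\int|q|\le4\delta/\lambda^2\le\pi$. By the area formula, $m$ omits on this region a subset $\Sigma$ of the lower hemisphere with area at least $\pi$.

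For $n\in\Sigma$, the area form on $\mathbb S^2\setminus\{n\}$ has a rotationally symmetric primitive whose norm at $m$ is at most $2/|m-n|$. Subtract the differential of a linear function so that the primitive vanishes at $\hat z$. Its norm is then at most $C|m-\hat z|/|m-n|$. Integration by parts over the exterior region gives
$$\Big|\int gq\Big|\le C\int|\nabla g|\,\frac{|m-\hat z|\,|\nabla m|}{|m-n|}.$$
Average over $n\in\Sigma$, using the uniform integrability of $|m-n|^{-1}$ on the sphere. Since $|m-\hat z|^2=2|v|$ in this region, the result is at most $C_\lambda\delta\|\nabla g\|_\infty$.

For $g$ without compact support, apply this with a dilating cutoff, which eventually increases $\|\nabla g\|_\infty$ by at most a fixed factor. The interior region is treated in the same way with the poles exchanged.

**(c)** We have $2\oint y_j\tau_k=\epsilon_{jkl}A_l$. So (4), (a) and (b) give $|A(m)-A|\le CR\sqrt{R\delta}$. The left side of (17) is at most $CR\int|v|\le CR^2\sqrt{R\delta}$ in size. Within distance $R$ of $\xi$, its derivative with respect to the center is $-N(m)I+O(\delta)$. The contraction principle gives a center $\xi'$ with $|\xi'-\xi|\le C\sqrt{R\delta}$.

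Let primes refer to $(\xi',A(m))$, and put $\varepsilon_0=\sqrt{\delta/R}$. Then $|\ell'-\ell|\le C\varepsilon_0$ and $|\tau'-\tau|\le C(\varepsilon_0+\ell)$. By (12),
$$\beta'=\beta+(\tau-\tau')\cdot(J-e\tau)+\tfrac12|\tau-\tau'|^2e\le C\big(\beta+(\varepsilon_0^2+\ell^2)e\big).$$
Moreover, $v'-v$ is supported in a set of area $O(\varepsilon_0R^2)$ on which $\ell'\le C\varepsilon_0$. With (a), these bounds give $\delta'\le C(\delta+\varepsilon_0^2R)\le C\delta$. ∎

## Appendix B: The Energy Inequality

This appendix proves Theorem 1. Fix a small $\lambda$, to be chosen depending only on $K$. Constants $C$ are independent of $\lambda$. A quantity is *negligible* if it is bounded by $C\sqrt\lambda\,\delta+C_\lambda/R$. In particular, $C_\lambda\sqrt{\delta/R}$ is negligible.

Let $\chi(r)$ be a cutoff with $0\le\chi\le1$, equal to one for $|s|\le\lambda R$ and supported in the interval $I=\{|s|\le2\lambda R\}$. Put
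$$\mathcal B=\int\big(\chi\beta+(1-\chi)e\big)\,dx,\qquad Z=v+r\tau_3J_a .$$

**Step 1: an identity for the deficit.** We have $E=\mathcal B+\int\chi J_\tau$. By (14), integration by parts and Lemma 1(b),
$$\mathcal D=\mathcal B+\iint\chi Z+O(C_\lambda\delta/R).$$
The hypotheses, (17) and (23) give
$$\int v\,dx=0,\qquad\int J_a\,dx=0,\qquad\int yJ_a\,dx=0,\qquad \frac1R\int\zeta yv\,dx=0.\tag{33}$$
By Lemma 1(b), inserting $\chi$ changes each of these by $O(C_\lambda\delta)$. Since $r\tau_3$ is linear in $y$, it follows that $\iint\chi rZ=O(C_\lambda\delta)$. Subtracting $1/R$ times this relation gives
$$\mathcal D=\mathcal B-\frac1R\iint\chi sZ+O(C_\lambda\delta/R).\tag{34}$$
By (12) and (16),
$$\frac1R\iint_I|s|\big(|v|+r|J_a|\big)\le C\delta.\tag{35}$$
Since $\mathcal B\le C_\lambda\delta$, this proves the upper bound in (18) once $\lambda$ is fixed.

**Step 2: the wall is thin.** Let $B(\varphi)=\int_I\beta\,dr$, so that $\int B\,d\varphi\le C\delta/R$. From (14) and (15),
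$$u_r\le-\tfrac{a_3}2e+C\beta\le-\tfrac{a_3}4u(2-u)+C\beta.\tag{36}$$
In particular, $\int_Ie\,dr\le C(1+B)$.

Call the ray at angle $\varphi$ *good* if $B(\varphi)\le\lambda$, and *bad* otherwise. On a good ray, let $s_0$ be the first value of $s$ in $I$ at which $u\le1$, or the right endpoint if there is none. On a bad ray, put $s_0=0$. Set $v_0=u-2\cdot\mathbf 1_{\{s<s_0\}}$.

On a good ray, $u>1$ before $s_0$, and (36) gives $u\le1+C\lambda\le3/2$ after it. So (36) is a linear differential inequality for $|v_0|$ on each side of $s_0$. Integrating away from $s_0$ gives
$$|v_0(s)|\le e^{-|s-s_0|/C}+C\int_Ie^{-|s-s'|/C}\beta(s')\,ds' .$$
Also $e\le C(|v_0|+\beta)$ by (15). Hence the quantity
$$\mathcal V(\varphi)=\int_I\big((s-s_0)^2e+|s-s_0||v_0|\big)dr+\Big(\int_I|v_0|\,dr\Big)^2$$
is at most $C(1+\lambda^2R^2B)$ on a good ray. On a bad ray it is at most $C\lambda^2R^2(1+B)\le C\lambda R^2B$. Thus
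$$\int\mathcal V\,d\varphi\le C(1+\lambda R\delta).\tag{37}$$

We have $sv\ge0$ and
$$\int_Isv\,dr=s_0^2+s_0\int_Iv_0\,dr+\int_I(s-s_0)v_0\,dr .$$
Write $\|\cdot\|_2$ for the $L^2(d\varphi)$ norm. Then (35) and (37) imply $\|s_0\|_2^2\le CR\delta$, and
$$\frac1R\iint_Isv=\frac1R\|s_0\|_2^2+\text{negligible}.\tag{38}$$

**Step 3: an averaged curve.** Define
$$\bar s=\tfrac12\int\chi v\,dr,\qquad f=\tfrac{a_3}2\int\chi J_\nu\,r\,dr,\qquad g=\tfrac12\int\chi J_a\,r\,dr .$$
By (14), $\bar s'=f-\nu_3g$, where a prime now means $d/d\varphi$. The localized constraints (33), together with (35), give
$$\Big|\int\bar s\,d\varphi\Big|+\Big|\int\nu\bar s\,d\varphi\Big|+\Big|\int g\,d\varphi\Big|+\Big|\int\tau_3g\,d\varphi\Big|\le C_\lambda\delta.\tag{39}$$

Let $f_0,g_0$ equal $f,g$ on good rays and zero on bad rays. On a bad ray, $|f|+|g|\le C_\lambda RB$, so $f-f_0$ and $g-g_0$ have $L^1$ norm at most $C_\lambda\delta$.

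On a good ray, (14) gives $a_3\int_Ie\,dr\le2+C\sqrt\lambda$. Also $J_\nu^2+J_a^2\le e^2-J_\tau^2\le2e\beta$. The Cauchy-Schwarz inequality therefore yields
$$\frac1R\int(f_0^2+a_3^2g_0^2)\,d\varphi\le(1+C\sqrt\lambda)\int\chi\beta\,dx\le\mathcal B+C\sqrt\lambda\,\delta.\tag{40}$$
The middle expression shows that $\|f_0\|_2+\|g_0\|_2\le C\sqrt{R\delta}$. By (37), and because $s_0=0$ on bad rays,
$$\frac1R\iint\chi s\,r\tau_3J_a=\frac2R\int\tau_3s_0g_0\,d\varphi+\text{negligible}.\tag{41}$$

Let $b$ be the periodic function of mean zero whose derivative is $g_0$ minus its mean. Let $\tilde s$ be the periodic function with the same mean as $\bar s$ whose derivative is $f_0-\nu_3b'$ minus its mean. By (39) and $\int\bar s'=0$, both subtracted means are $O(C_\lambda\delta)$. It follows that $\|\tilde s-\bar s\|_\infty\le C_\lambda\delta$.

Moreover,
$$2(\bar s-s_0)=\int_Iv_0\,dr-\int_I(1-\chi)v\,dr .$$
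The last integral is $O(R)$ pointwise, and has $L^1(d\varphi)$ norm at most $C_\lambda\delta/R$ by Lemma 1(b). With (37), this gives
$$\|\tilde s-s_0\|_2\le C\sqrt{\lambda R\delta}+C_\lambda .$$
We may therefore replace $(s_0,f_0,g_0)$ by $(\tilde s,\ \tilde s'+\nu_3b',\ b')$ in (38), (40) and (41) at negligible cost. By (34), up to negligible terms,
$$\mathcal D\ \ge\ \mathcal B-\frac1R\int(\tilde s^2+2\tau_3\tilde sb')\,d\varphi\ \ge\ \frac{\mathcal Q}R,\tag{42}$$
where
$$\mathcal Q=\int\big((\tilde s'+\nu_3b')^2+a_3^2b'^2-\tilde s^2-2\tau_3\tilde sb'\big)\,d\varphi .$$

**Step 4: Fourier analysis.** Put $\psi=\tilde s+\nu_3b$. Since $\nu_3'=\tau_3$ and $\tau_3'=-\nu_3$, integration by parts gives
$$\mathcal Q=\int(\psi'^2-\psi^2+a_3^2b'^2)\,d\varphi .$$
By (39), $\int\psi=\int\tilde s+\int\tau_3b'=O(C_\lambda\delta)$. Let $\psi_{\ge2}$ be the part of $\psi$ with Fourier indices of modulus at least two. Then
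$$\mathcal Q+C_\lambda\delta^2\ge3\|\psi_{\ge2}\|_2^2+a_3^2\|b'\|_2^2 .$$
The modes $0,\pm1$ of $\tilde s$ are $O(C_\lambda\delta)$ by (39). Its remaining modes have norm at most $\|\psi_{\ge2}\|_2+\|b'\|_2$. Hence
$$\|\tilde s\|_2^2+\|b'\|_2^2\le C\mathcal Q+C_\lambda\delta^2 .$$
Using both inequalities in (42), we conclude that
$$\mathcal B+\frac1R\|s_0\|_2^2\le C\mathcal D+\text{negligible}.\tag{43}$$

It remains to bound $\delta$ by the left side of (43).

- Since $\beta\le2e$, we have $\int\beta\le2\mathcal B$.
- Outside the annulus $|s|\le2\lambda R$, the integral of $\ell^2e$ is at most $\mathcal B$. That of $\ell|v|/R$ is negligible by Lemma 1(b).
- Inside the annulus, both integrals are at most $C\|s_0\|_2^2/R$ plus negligible terms. This follows from (37), (38) and the bound $\int_Ie\,dr\le C$ on good rays.

Thus $\delta\le C\mathcal D+C\sqrt\lambda\,\delta+C_\lambda/R$. Choose $\lambda$ so that $C\sqrt\lambda\le1/2$, and then $\eta$ so that Lemma 1(b) applies. This proves the lower bound in (18). ∎
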